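\documentclass{article}

\usepackage{amsmath,amssymb,latexsym,theorem}

{\theorembodyfont{\slshape}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}}
{\theorembodyfont{\rmfamily}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}}

\newcommand{\proof}{{\bf Proof:\ }}
\newcommand{\Endproof}{\hspace*{\fill}$\Box$\vspace{1ex}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\diff}{{\rm d}}
\renewcommand{\a}{{\mathbf a}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\z}{{\mathbf z}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}

\title{Good deformation data of prescribed type}
\author{Claude}
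\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouw, Wewers and Zapponi asked which tuples of residues occur for good
deformation data in characteristic $p$ with a symmetry of order $m$. We show
that for $m\geq3$ all of them occur, for every conductor. For $m\leq2$ and
conductor less than $p/2$, we show that the obstruction coming from Belyi maps
is the only one. For all $m$ and all conductors we give a necessary and
sufficient numerical condition.
\end{abstract}

\section*{Introduction}

\subsection*{Good deformation data}

Let $k$ be an algebraically closed field of characteristic $p>0$. Fix a
divisor $m$ of $p-1$, and let $\mu_m\subset\FF_p^\times$ be the subgroup of
order $m$. A {\em type} is a tuple $\a=(a_1,\ldots,a_r)$ of elements of
$\FF_p^\times$ whose {\em conductor} $h:=mr-1$ is prime to $p$, and which has
sum zero if $m=1$. A {\em good deformation datum} of type $\a$ is a
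differential form
\begin{equation}\label{omega}
  \omega=\sum_{i=1}^r\frac{m\,a_i\,z_i^{m-1}\,\diff z}{z^m-z_i^m},
  \qquad z_i\in k,
\end{equation}
which is a nonzero constant multiple of $\diff z/\prod_i(z^m-z_i^m)$. Such a
form is logarithmic, has residue $a_i$ at $z_i$, and has no zero apart from
$\infty$. We call $\a$ {\em realizable} if there is a good deformation datum
of type $\a$.

These forms arise when an action of $\ZZ/p\ZZ\rtimes\ZZ/m\ZZ$ on $k[[x]]$ is
lifted to characteristic zero. The poles give the positions of the fixed
points of an element of order $p$, and the type records how it acts near them;
see \cite{GM}, \cite{Henrio}, \cite{BW}. Bouw, Wewers and Zapponi \cite{BWZ}
solved the lifting problem for these groups, for which one suitable type for
each small conductor is enough. They then asked which types are realizable
(\cite{BWZ}, Problem 3.2). This question is the subject of the present paper.

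\subsection*{Lifts of a type}

A {\em lift} of $\a$ is a tuple of integers $\A=(A_i)$ reducing to $\a$, with
sum zero if $m=1$. For $m\leq2$ set
\[
   n_\A:=\frac m2\sum_i|A_i|,\qquad k_\A:=\gcd(A_1,\ldots,A_r).
\]
Suppose that $m=1$ and $h<p$. If $\a$ is realizable, then $k_\A h\leq n_\A$
for every lift (\cite{BWZ}, Corollary 4.2). The main result of \cite{BWZ},
Theorem 4.5, is a partial converse: $\a$ is realizable if some lift satisfies
\[
   k_\A h\leq n_\A<k_\A p.
\]
The upper bound guarantees good reduction of a certain Belyi map. It is
restrictive, because it asks for a multiple of $\a$ with small entries. For
$m=2$ there is a similar result in terms of permutations (\cite{BWZ}, Theorem
6.2). The case $m>2$ is left open there. Our main result settles it.

\begin{mainthm}\label{thmA}
If $m\geq3$, then every type is realizable.
\end{mainthm}

For $m\leq2$ we remove the upper bound on $n_\A$, provided that $h<p/2$.

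\begin{mainthm}\label{thmB}
Let $m\leq2$ and $p>2h$. Then $\a$ is realizable if and only if
$k_\A h\leq n_\A$ for every lift $\A$ of $\a$.
\end{mainthm}

The analogous statements over $\CC$ are contained in the work of Gendron and
Tahar \cite{GT}, which uses flat surfaces. They cannot simply be reduced
modulo $p$, because poles may collide.

\subsection*{A numerical criterion}

Both proofs use a formula which holds without any restriction. If $m=1$, set
\[
  F_\a(\theta):=\sum\theta^{s-1}\prod_{j=1}^s(|B_j|-1)!,
\]
summed over the partitions $\{B_1,\ldots,B_s\}$ of $\{1,\ldots,r\}$ into
blocks on which the $a_i$ have sum zero. If $m\geq2$, set
\[
  F_\a(\theta):=\sum\theta^{s}\prod_{i=1}^{|B_0|}(im-1)
     \prod_{j=1}^s\frac{(|B_j|-1)!}{m}\,
     \#\Big\{(\zeta_i)\in\mu_m^{B_j}\;\Big|\;
        \sum_{i\in B_j}\zeta_ia_i=0\Big\},
\]
summed over all subsets $B_0$ and all partitions $\{B_1,\ldots,B_s\}$ of the
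complement.

\begin{mainthm}\label{thmC}
Let $E$ be the set of multiples $e$ of $p$ with $0<e<h$ and
$e\equiv h\pmod m$. The points $(z_1:\ldots:z_r)$ (with $z_r=0$ if $m=1$) for
which \eqref{omega} is a good deformation datum form a smooth variety of pure
dimension $|E|$, possibly empty. Its closure has degree
\[
    \frac{F_\a(-h)}{h\prod_{e\in E}(e-h)}.
\]
In particular, $\a$ is realizable if and only if $F_\a(-h)\neq0$.
\end{mainthm}

For $m=1$, smoothness and a sufficient condition for existence are due to
Henrio \cite{Henrio}. The case $m=1$, $h<p$ of Theorem \ref{thmC} has recently
been proved by Das \cite{Das}, and this is the closest earlier result. Over
$\CC$ the number of solutions was found by Sugiyama \cite{Sugiyama} and by
Chen and Prado \cite{CP} for $m=1$; see \cite{CGPT} for $m\geq2$. All these
formulas are alternating sums, and do not by themselves show that solutions
exist.

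For $m\leq2$ and $p<2h$ we obtain only the numerical criterion. In particular,
we have not been able to decide whether Theorem \ref{thmB} holds for all
$h<p$.

In Section \ref{sec1} we state a degree formula which also allows a zero at
$z=0$. It is proved in Sections \ref{sec2} and \ref{sec3}. In Section
\ref{sec4} we use it to write $F_\a(-h)$, for $m\geq3$, as a sum of terms of
equal sign. These terms involve forms on which $\mu_m$ acts through the square
of its tautological character. Theorem \ref{thmB} is proved in Section
\ref{sec5}.

\section{The degree formula}\label{sec1}

In the first three sections $\a\in(\FF_p^\times)^r$ is an arbitrary tuple and
$c$ is an integer with $0\leq c<m$. Set
\[
  d_i:=im-c,\qquad R:=k[z_1,\ldots,z_r],\qquad
  P_e:=\sum_ia_iz_i^e,\qquad Q(x):=\prod_i(x-z_i^m).
\]
Define $W(x)=\sum_{i=1}^rW_ix^{r-i}$ by
\[
  \frac{W(x)}{Q(x)}=\sum_i\frac{a_iz_i^{m-c}}{x-z_i^m}
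     =\sum_{i\geq1}P_{d_i}x^{-i}.
\]
Then $W_i$ is homogeneous of degree $d_i$, and
$(W_1,\ldots,W_i)=(P_{d_1},\ldots,P_{d_i})$. The ideal $I:=(W_1,\ldots,W_r)$
contains all $P_{d_i}$. For $\z\in k^r$ the form
\[
   \omega_\z:=m\,z^{c-1}\,\frac{W(z^m)}{Q(z^m)}\,\diff z
\]
has at most simple poles. Note that $P_{pe}=P_e^p$ and $pe\equiv e\pmod m$. A
subscript $S\subset\{1,\ldots,r\}$ indicates that an object is formed with the
subtuple $(a_i)_{i\in S}$.

A {\em flat} is an intersection of hyperplanes $z_i=0$ and $z_i=\zeta z_j$,
with $\zeta\in\mu_m$. A flat $X$ of dimension $s$ is given by a set $B_0$ on
which $z_i=0$, and a partition of the remaining indices into blocks
$B_1,\ldots,B_s$, with $z_i=\zeta_iy_j$ for $i\in B_j$. The labels
$\zeta_i\in\mu_m$ of a block are unique up to a common factor.

\begin{defn}
The flat $X$ is {\em resonant} if $\sum_{i\in B_j}\zeta_i^{-c}a_i=0$ for
$j=1,\ldots,s$. We set
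\[
  \wt(X):=\prod_{i=1}^{|B_0|}d_i\cdot\prod_{j=1}^s(|B_j|-1)!,\qquad
  F(\theta):=\sum_{X\text{ resonant}}\wt(X)\,\theta^{\dim X}.
\]
\end{defn}

Fix $1\leq l\leq r$ such that $n:=d_l$ is prime to $p$, and set
\[
  E:=\{d_i\mid i<l,\ p|d_i\},\qquad\delta:=|E|,\qquad
  \gamma_n:=n\prod_{e\in E}(e-n).
\]
We assume that
\begin{equation}\label{star}
   l=r\qquad\text{or}\qquad mr-n<cp.
\end{equation}
Then every positive integer $e\leq mr-n$ with $e\equiv c\pmod m$ is prime to
$p$.

For a subset $S$ with $|S|\geq l$, set $j_S:=m|S|-n$. Let $V_n(S)$ be the set
of tuples $(z_i)_{i\in S}$, with the $z_i^m$ nonzero and distinct, for which
$W_S$ is a constant multiple of $x^{|S|-l}$. Expanding $W_S/Q_S$ at $0$ and at
$\infty$, we see that it is defined by the $|S|-1$ equations
\begin{equation}\label{Veq}
   \sum_{i\in S}a_iz_i^e=0,\qquad -j_S<e<n,\quad e\equiv n\pmod m.
\end{equation}
Those with $e\in E$ follow from the others. The others have independent
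differentials, by Vandermonde's determinant. So $V_n(S)$ is a smooth cone of
pure dimension $\delta+1$. Let $D_n(S)\geq0$ be the degree of its closure.

\begin{thm}\label{degree}
Under Assumption \eqref{star} we have
\[
   F(-n)=\gamma_n\sum_{|S|\geq l}D_n(S)\,F_{S^c}(j_S),
\]
where $S^c$ denotes the complement of $S$.
\end{thm}

Theorem \ref{thmC} is the case $l=r$. For $m\geq2$ one takes $c=1$. For $m=1$
one moves the last pole to $z=0$, and takes $c=0$ and the tuple
$(a_1,\ldots,a_{r-1})$.

\begin{exa}
Let $m=1$ and $\a=(1,1,1,-1,-1,-1)$, as in \cite{BWZ}, Example 4.3. For $p>5$
we have $F_\a=120+54\theta+6\theta^2$, which vanishes at $-5$. For $p=3$ there
is one more partition, and $F_\a(-5)=-20$. So in this case the good
deformation data form a curve of degree $2$.
\end{exa}

\section{The normal cone}\label{sec2}

For a homogeneous ideal $J\subset R$ and an integer $\theta\geq0$, set
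\[
  G_J(q,t):=\sum_{N\geq0}\Hilb(J^N/J^{N+1};q)\,t^N,\qquad
  e_J(\theta):=\lim_{q\to1}(1-q)^rG_J(q,q^\theta).
\]
The limit exists because $\gr_JR$ has dimension at most $r$.

We use the following remark. Let
$G=K(q,t)/\big((1-q)^s\prod_{i=1}^\nu(1-q^{e_i}t)\big)$, with $K$ a polynomial
and $e_i>0$. Suppose that $G(q,q^\theta)$ has a pole of order at most $r$ at
$q=1$, for all integers $\theta\geq0$. Then $K$ vanishes to order at least
$s+\nu-r$ at $(1,1)$. Hence $\lim(1-q)^rG(q,q^\theta)$ is a polynomial in
$\theta$ of degree at most $s+\nu-r$, divided by $\prod_i(\theta+e_i)$.

\begin{prop}\label{cone}
We have $e_I(\theta)=F(\theta)/\prod_{i=1}^r(\theta+d_i)$.
\end{prop}

The proof is by M\"obius inversion over the flats. It is modelled on the proof
of the formula of Solomon and Terao \cite{ST}.

\proof We use induction on $r$, for all $(m,c)$ simultaneously. For a flat
$X$, let $I_X$ be the ideal generated by $I_{B_0}$ and the sums
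\[
   \sum_{i\in B_j}\zeta_i^{-c}a_i\,(z_i/\zeta_i)^e,
   \qquad e\geq0,\quad j=1,\ldots,s.
\]
Then $I_{\{0\}}=I$, and $X\subset Y$ implies $I_X\subset I_Y$.

For $\z\in k^r$, let $X_\z$ be the smallest flat containing $X$ and $\z$. We
claim that $I_X$ and $I_{X_\z}$ agree in the local ring $\OO$ at $\z$. The
ideal belonging to $B_j$ is the image of the linear form
$g\mapsto\sum\zeta_i^{-c}a_i\,g(z_i/\zeta_i)$ on
$\OO[y]/\prod_{B_j}(y-z_i/\zeta_i)$. The ideal $I_{B_0}$ is the image of
$g\mapsto\sum a_iz_i^{m-c}g(z_i^m)$ on $\OO[x]/Q_{B_0}$. By the Chinese
remainder theorem, these algebras split according to the blocks of $X_\z$. On
a factor of the second algebra on which $x$ is a unit, the substitution
$x=y^m$ is an isomorphism with an algebra of the first kind, and the two
linear forms differ by the unit $y^{m-c}$. This proves the claim.

Let us call a function $\phi$ from the set of flats to $\QQ[[\theta^{-1}]]$
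{\em admissible} if
\[
   \phi(X)=\sum_{Y\supset X}\kappa(Y),\qquad\text{with }
   \kappa(Y)=O(\theta^{-\codim Y}).
\]
Since $\codim(Y\cap Y')\leq\codim Y+\codim Y'$, the admissible functions form
a ring. By the geometric series, it contains the inverse of each of its
elements which is $\equiv1$ modulo $\theta^{-1}$.

We show that $e(X):=e_{I_X}$ is admissible. Let $Y_1,\ldots,Y_\nu$ be the
minimal flats strictly containing $X$. For $J\subset\{1,\ldots,\nu\}$, let
$X_J$ be the smallest flat containing $X$ and all $Y_i$ with $i\in J$. By the
crosscut theorem (\cite{Stanley}, \S3.9), the M\"obius transform of $e$ is
$\kappa(X)=\sum_J(-1)^{|J|}e(X_J)$. For each $N$, the inclusions between the
ideals $I_{X_J}^N$ define a \v Cech complex. If $\z\notin X$, then $X_\z$
contains some $Y_i$. By the claim, the inclusion
$I_{X_J}\subset I_{X_{J\cup\{i\}}}$ is then an equality at $\z$, for all $J$.
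So the complex is exact at $\z$, and its cohomology is supported on $X$. It
follows that $\sum_J(-1)^{|J|}G_{I_{X_J}}$ can be written as in the remark
above, with $s=\dim X$. Therefore $\kappa(X)=O(\theta^{-\codim X})$.

The function
\[
  \tilde e(X):=
  \frac{\sum_{Y\supset X,\ Y\text{ resonant}}\wt(Y)\,\theta^{-\codim Y}}
       {\sum_{Y\supset X}\wt(Y)\,\theta^{-\codim Y}}
\]
is admissible as well. Both $e(X)$ and $\tilde e(X)$ are products over
$B_0,\ldots,B_s$. For $e$ this holds because $\gr_{I_X}R$ is a tensor product.
If $\sum_{B_j}\zeta_i^{-c}a_i\neq0$, both factors belonging to $B_j$ vanish.
Otherwise the ideal of $B_j$ is invariant under simultaneous translation of
the $z_i/\zeta_i$. It is then the ideal $I$ for $(m,c)=(1,0)$ and a tuple of
length $|B_j|-1$. By induction, $e(X)=\tilde e(X)$ for $X\neq\{0\}$.
Admissibility now gives $e(\{0\})-\tilde e(\{0\})=O(\theta^{-r})$.

By inserting the indices one at a time, one checks that
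$\sum_Y\wt(Y)\theta^{\dim Y}=\prod_i(\theta+d_i)$. So $\tilde e(\{0\})$ is the
right hand side of the asserted formula, and the two sides differ by a
constant divided by $\prod_i(\theta+d_i)$. Both are equal to $1$ at
$\theta=0$. \Endproof

We write the points of the normal cone $\mathcal C:={\rm Spec}\,\gr_IR$ as
pairs $(\z,\bar W)$, where the coefficients of the polynomial $\bar W(x)$ are
the values of the classes of the $W_i$ in $I/I^2$.

\begin{lem}\label{exact}
For $(\z,\bar W)\in\mathcal C$, the form
$z^{c-1}\bar W(z^m)\,\diff z/Q(z^m)$ is exact.
\end{lem}

\proof In the expansion at $\infty$, the coefficient of $z^{-d_i-1}\diff z$ is
the value of the class of $P_{d_i}$. If $p|d_i$, then $P_{d_i}\in I^p$, and
this class vanishes. So the Cartier operator kills the form. \Endproof

\section{Proof of the degree formula}\label{sec3}

By {\em the primitive} of an exact form we mean the function obtained by
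integrating its partial fraction expansion term by term.

\begin{lem}\label{dim}
The set of $\z\in k^r$ for which $\eta:=z^{mr-n-1}\diff z/Q(z^m)$ is exact has
dimension at most $\delta$.
\end{lem}

\proof Consider the points of a given flat which lie in no smaller flat. There
\[
  \eta=\frac{z^{j-1}\diff z}{\prod_{i=1}^s(z^m-y_i^m)^{e_i}},
  \qquad m\sum_ie_i-j=n,
\]
with the $y_i^m$ nonzero and distinct. Exactness means that
$\partial_z^{p-1}(\eta/\diff z)=0$. So for a tangent vector $(\dot y_i)$ to
our set, the form
\[
   \dot\eta=\eta\cdot\sum_i\frac{m\,e_i\,y_i^{m-1}\dot y_i}{z^m-y_i^m}
\]
is exact. Let $\phi$ be the sum of its primitive and of
$\sum_{p|e_i}\dot y_i\sum_{\zeta\in\mu_m}\zeta^{-c}(\zeta z-y_i)^{-e_i}$.
Then $\diff\phi=\dot\eta$, $\phi(\infty)=0$ and
$\phi(\zeta z)=\zeta^c\phi(z)$. The pole of $\phi$ at $y_i$ has order at most
$e_i$, and the coefficient of $(z-y_i)^{-e_i}$ is a nonzero multiple of
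$\dot y_i$. Hence the linear map $(\dot y_i)\mapsto\phi$ is injective.

We have ${\rm ord}_0\phi\geq j$. For $j\leq0$ this is clear, and for $j>0$ it
follows from \eqref{star}. So if $\phi\neq0$, then $e:={\rm ord}_\infty\phi$
satisfies $0<e\leq n$ and $e\equiv n\pmod m$. Since
$\diff\phi=O(z^{-n-2})\diff z$, we have $p|e$, and so $e\in E$. Therefore the
functions $\phi$ form a space of dimension at most $\delta$. \Endproof

{\bf Proof of Theorem \ref{degree}:} The ideal $I$ is generated by the
$r-\delta$ elements $g_i:=P_{d_i}$ (for $i<l$, $d_i\notin E$) and $g_i:=W_i$
(for $i\geq l$). Consider the chart $R[I/W_l]$ of the blow-up of $I$, and on
it the Koszul complex of the $r-\delta-1$ elements $g_i/W_l$, $i\neq l$. Their
zero scheme $Z$ is a closed subscheme of $\mathbb A^r$, and the homology
modules are finite graded $R$-modules supported on $Z$. Let $\chi(q)$ be the
alternating sum of their Hilbert series. We compute
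$\lim_{q\to1}(1-q)^{\delta+1}\chi(q)$ in two ways.

The Rees algebra $\mathcal R=\bigoplus I^Nt^N$ satisfies
$(1-t)\Hilb(\mathcal R)=(1-q)^{-r}-t\,G_I$. The Koszul homology of the
elements $g_it$, $i\neq l$, on $\mathcal R$ is finite over $R[W_lt]$. Hence
multiplication by $W_lt$ is bijective on it in large $t$-degree. Passing to
the chart therefore amounts to multiplying the Hilbert series by $1-q^nt$ and
setting $t=q^{-n}$. Write
$G_I=K(q,t)/\big((1-q)^r\prod_i(1-q^{d_i}t)\big)$. We get
\[
  \chi(q)=\frac{K(q,q^{-n})}{(1-q)^r\,(1-q^n)\prod_{e\in E}(1-q^{e-n})}.
\]
The limit of $K(q,q^\theta)/(1-q)^r$ is a polynomial in $\theta$, equal to
$F(\theta)$ by Proposition \ref{cone}. So our limit is $F(-n)/\gamma_n$.

We now describe $Z$. On $Z$ we have $W_i/W_l=0$ for all $i\neq l$. A point
$\z\in Z$ with $W_l(\z)=0$ gives a point $(\z,x^{r-l})$ of $\mathcal C$. By
Lemmas \ref{exact} and \ref{dim}, these points form a set of dimension at most
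$\delta$, and they do not contribute to the limit. At any other point of $Z$,
the form $\omega_\z$ is a nonzero multiple of $z^{mr-n-1}\diff z/Q(z^m)$. It
has simple poles, and order at least $c-1$ at $0$. Hence the set
$S:=\{i\mid z_i\neq0\}$ has at least $l$ elements, and
$\z\in V_n(S)\times\{0\}$. Conversely, these sets lie in $Z$. Thus, where
$W_l\neq0$, the scheme $Z$ is a complete intersection of dimension $\delta+1$
in $\mathbb A^r$, and the higher Koszul homology vanishes. It remains to show
that $Z$ has multiplicity $F_T(j_S)$ along $V_n(S)\times\{0\}$, where
$T:=S^c$.

This is clear if $T=\emptyset$. Otherwise set $b:=|T|$ and $\nu:=|S|-l$, so
that $j_S=c+m\nu$. Near a point of $V_n(S)\times\{0\}$ write
$W_S/Q_S=\sum_{i\geq0}s_ix^i$. At this point $s_0,\ldots,s_{\nu-1}$ vanish,
and $s_\nu$ has a value $\bar s\neq0$. The scheme $Z$ is defined by the $g_i$
with $i<l$, and by the coefficients of $x^0,\ldots,x^{\nu+b-1}$ in
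\begin{equation}\label{localeq}
   Q_T(x)\sum_{i\geq0}s_ix^i+W_T(x).
\end{equation}
By the independence of the equations \eqref{Veq}, the functions $g_i$ ($i<l$),
$s_0,\ldots,s_{\nu-1}$ and $z_i$ ($i\in T$) are part of a regular system of
parameters. Set the $g_i$ ($i<l$) and the $\delta+1$ remaining parameters
equal to zero. The multiplicity is then the colength of the ideal of these
coefficients of \eqref{localeq} in
$k[[z_i\ (i\in T),\,s_0,\ldots,s_{\nu-1}]]$.

We filter this ring by giving $s_i$ the weight $m(\nu-i)$, and an element of
$I_T^N$ of degree $d$ the weight $d+Nj_S$. The associated graded ring is the
coordinate ring of $\mathcal C_T\times\mathbb A^\nu$. The coefficient of $x^i$
in \eqref{localeq} has weight at least $m(\nu+b-i)$. Its class in this weight
is the coefficient of $x^i$ in $Q_Ts+\bar W$, where
$s(x):=s_0+\ldots+s_{\nu-1}x^{\nu-1}+\bar sx^\nu$.

We claim that these classes vanish simultaneously only at the origin. At a
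common zero we have $Q_Ts+\bar W=\bar sx^{\nu+b}$. By Lemma \ref{exact} and
\eqref{star}, the form $z^{j_S+mb-1}\diff z/Q_T(z^m)$ is then exact. Let $e_i$
be the multiplicities of the nonzero roots of $Q_T$. The primitive has degree
$j_S+m\sum(e_i-1)$, and by \eqref{star} it vanishes at $0$ to order
$j_S+m\sum e_i$. So there are no nonzero roots. Then $Q_T=x^b$, $\bar W=0$ and
$s=\bar sx^\nu$, as claimed.

The Koszul complex of these classes therefore has homology of finite length.
By the spectral sequence of the filtration, its Euler characteristic is the
colength we are looking for. Computing it with Hilbert series, we find
\[
  \frac{e_{I_T}(j_S)}{\prod_{i=1}^\nu mi}\cdot\prod_{i=1}^{\nu+b}mi
  \;=\;e_{I_T}(j_S)\prod_{i=1}^b(j_S+d_i)\;=\;F_T(j_S),
\]
by Proposition \ref{cone}. \Endproof

\section{The case $m\geq3$}\label{sec4}

Let $m\geq3$ and $f:=(p-1)/m$. We shall use Theorem \ref{degree} with $c=1$
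and with $c=2$. The numbers belonging to all subtuples of $\a$ are collected
in the graded algebra
\[
   \mathcal A:=\CC[u_1,\ldots,u_r]/(u_1^2,\ldots,u_r^2),
\]
with basis $u_S:=\prod_{i\in S}u_i$. A homogeneous element of degree $i$ is
called {\em positive} if every $u_S$ with $|S|=i$ has a positive coefficient
in it.

Choose a nontrivial character $\psi:\FF_p\to\CC^\times$. For $v\in\FF_p$ set
\[
  \lambda_v:=\sum_iu_i\sum_{\zeta\in\mu_m}\psi(v\zeta a_i),\qquad
  \Lambda_v:=\lambda_0-\lambda_v.
\]
With $v$ running over $\FF_p^\times/\mu_m$, define
\[
  L(w):=\prod_v(w+\Lambda_v),\qquad
  \xi:=y\prod_v(1+\Lambda_vy^{-m})^{1/p},\qquad x:=y^m+\lambda_0.
\]
Since the $u_i$ are nilpotent, $\xi$ and $x$ are units of
$\mathcal A[y,y^{-1}]$. The polynomial $L$ has degree $f$, and
\begin{equation}\label{xip}
   \xi^p=y\,L(y^m).
\end{equation}
We write $\Res$ for the coefficient of $\diff y/y$.

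Let $\mathbf F^c_i(\theta)$ be the average of $\sum_{|S|=i}F_S(\theta)u_S$
over all tuples $(\zeta_1a_1,\ldots,\zeta_ra_r)$, $\zeta_i\in\mu_m$. For $c=1$
the averaging has no effect.

\begin{lem}\label{res}
For integers $\theta\equiv c\pmod m$ we have
\[
  \mathbf F^c_i(\theta)=
  \Res\,\xi^{-\theta}x^{i+(\theta-c)/m}y^{c-1}\diff y.
\]
\end{lem}

\proof The average number of resonant labellings of a block $B$ is $1/m$ times
the number of $(\zeta_i)\in\mu_m^B$ with $\sum\zeta_ia_i=0$. After
multiplication by $(|B|-1)!$, this is the coefficient of $u_B$ in
$-\frac1{mp}\sum_{v\in\FF_p}\log(1-\lambda_v)$. The coefficient of $u_{B_0}$
in $(1-\lambda_0)^{c/m-1}$ is $d_1\cdots d_{|B_0|}$. Hence
\begin{align*}
  \sum_i\mathbf F_i^c(\theta)\,x^{-i}
   &=(1-\lambda_0/x)^{c/m-1}\prod_{v\in\FF_p}(1-\lambda_v/x)^{-\theta/mp}\\
   &=y^{c-m}x^{1+(\theta-c)/m}\xi^{-\theta}.
\end{align*}
Now use that $\Res x^{e-1}y^{m-1}\diff y$ is $1$ for $e=0$, and $0$ for all
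other integers $e$. \Endproof

Set $H_i:=\Res\xi^{mi-1}\diff y$. Then $H_0=1$ and
$H_r=F_\a(-h)\,u_1\cdots u_r$. By Theorem \ref{thmC}, we have to show that
$H_r\neq0$.

Take $c=2$, and $l\geq1$ such that $n=lm-2$ is prime to $p$. Let $\mathbf D_i$
be the average of $\sum_{|S|=i}D_n(S)u_S$. It has nonnegative coefficients. We
claim that
\begin{equation}\label{key}
  \Res\,\xi^nM(y^m)\,y\,\diff y=\gamma_n\sum_{\nu=0}^f\mathbf D_{l+\nu}\cdot
     \Res\,\xi^{-2-m\nu}M(y^m)\,y\,\diff y
\end{equation}
for every $M\in\mathcal A[w]$ of degree at most $f$. By linearity we may
assume that $M(y^m)=x^i$, with $i\leq f$. The terms with $\nu>i$ vanish. By
Lemma \ref{res}, the formula then reads
\[
  \mathbf F^2_{l+i}(-n)=\gamma_n\sum_{\nu=0}^i\mathbf D_{l+\nu}\,
     \mathbf F^2_{i-\nu}(2+m\nu).
\]
This is the average of Theorem \ref{degree} for the subtuples of length $l+i$.
Assumption \eqref{star} holds because $mi+2\leq p+1<2p$.

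\begin{lem}\label{signs}
Write $\xi^n=\sum_{i\geq0}C_i\,y^{n-mi}$.
\begin{enumerate}
\item[(i)] The elements $H_0,\ldots,H_f$ are positive.
\item[(ii)] The element $L(0)$, of degree $f$, is positive.
\item[(iii)] For $i\leq l$, the coefficients of $C_i$ are either all $\geq0$
or all $\leq0$.
\end{enumerate}
\end{lem}

\proof Write $y=\xi\,(1-\sum_{i\geq1}N_i\xi^{-mi})$, with $N_i$ of degree $i$.
Computing residues in the coordinate $\xi$, we get $H_i=(mi-1)N_i$ for
$i\geq1$, and
\[
  \Res\,\xi^{mi-2}y\,\diff y
    =(mi-2)\Big(N_i-\frac12\sum_{0<\nu<i}N_\nu N_{i-\nu}\Big).
\]
For $1\leq i\leq f$ we have $0<mi-2<p$, so that $\gamma_{mi-2}>0$. By
\eqref{key} with $l=i$ and $M=1$, the left hand side has nonnegative
coefficients. Since $N_1=u_1+\ldots+u_r$ by Lemma \ref{res}, Claim (i) follows
by induction.

Consider the directed graph on the $f+1$ orbits of $\mu_m$ in $\FF_p$, with an
arrow of weight $u_i$ from $[v]$ to $[v+\zeta a_i]$ for all $i$ and $\zeta$.
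Its Laplacian has the eigenvalues $0$ and $\Lambda_v$. By the matrix-tree
theorem (\cite{Stanley}, \S5.6), $L(0)$ is the sum of the weights of all
spanning trees directed towards a root. A nonempty proper subset of $\FF_p$ is
not stable under translation by $a_i$. So a tree which does not yet span can
be enlarged by an arrow of any prescribed weight $u_i$. Hence every $u_S$ with
$|S|=f$ occurs. This proves (ii).

The coefficient of $u_S$ in $C_{|S|}$ depends only on the tuple
$\mathbf b=(a_i)_{i\in S}$. We denote it by $C(\mathbf b)$. By \eqref{key}
with $M=1$, we have $C(\mathbf b)/\gamma_n\geq0$ for {\em all} tuples
$\mathbf b$ of length $l$. Regard $C_i$ as a polynomial in the $\Lambda_v$,
namely the coefficient of $t^i$ in $\prod_v(1+\Lambda_vt)^{n/p}$.
Differentiating this product gives
$\sum_v\partial C_{i+1}/\partial\Lambda_v=(fn/p-i)\,C_i$. Moreover,
$\sum_{a\in\FF_p^\times}\big(m-\sum_\zeta\psi(v\zeta a)\big)=mp$ for $v\neq0$.
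For $\mathbf b$ of length $i$ we obtain
\[
    \sum_{a\in\FF_p^\times}C(\mathbf b,a)=m\,(fn-pi)\,C(\mathbf b).
\]
The factor $fn-pi$ is prime to $p$, and hence nonzero. Claim (iii) follows by
descending induction on $i$. \Endproof

{\bf Proof of Theorem \ref{thmA}:} If $r\leq f$, then $H_r\neq0$ by Lemma
\ref{signs} (i). Otherwise set $l:=r-f$. Then $n=lm-2=h-p$ is prime to $p$.
Take $M=L$ in \eqref{key} and use \eqref{xip}. This gives\footnote{Residues of
fractional powers of a polynomial, and recursions of this shape, are familiar
from the Frobenius manifold of the singularity $A_{p-1}$. This analogy
suggested the argument.}
\[
    H_r=\gamma_n\sum_{\nu=0}^f\mathbf D_{l+\nu}\,H_{f-\nu}.
\]
Suppose that $H_r=0$. By Lemma \ref{signs} (i), all $\mathbf D_{l+\nu}$
vanish. Then \eqref{key} with $M=w^\nu$ shows that $C_l=\ldots=C_r=0$. Since
$C_0=1$, there is a largest $i$ with $C_i\neq0$, and $i<l$. Compare the terms
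of lowest degree in $y$ in the identity
$p\,\xi^p\,\diff(\xi^n)=n\,\xi^n\,\diff(\xi^p)$. By \eqref{xip} we get
\[
     \big(p\,(n-mi)-n\big)\,L(0)\,C_i=0.
\]
The first factor is nonzero, because $n$ is prime to $p$. But $f+i\leq r$, so
$L(0)C_i\neq0$ by Lemma \ref{signs} (ii) and (iii). This is a contradiction.
\Endproof

\section{The cases $m=1$ and $m=2$}\label{sec5}

From now on $m\leq2$ and $p>2h$. We call $\a$ {\em small} if some multiple
$\lambda\a$, $\lambda\in\FF_p^\times$, has a lift $\A$ with $n_\A<h$.
Equivalently, $\a$ has a lift with $n_\A<k_\A h$. So Theorem \ref{thmB} says
that a type is realizable if and only if it is not small.

One direction is the argument of \cite{BWZ}. If $\omega$ is a good deformation
datum of type $\a$ and $\A$ lifts $\lambda\a$, then $\lambda\omega=\diff g/g$
for a function $g$ of degree $n_\A$. This function has ramification index $h$
at $\infty$, and so $n_\A\geq h$.

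A {\em block} is a set of indices $B$ such that $(a_i)_{i\in B}$ is a
realizable type for $m=1$. If $m=2$ we allow ourselves to change the signs of
the $a_i$; this affects neither realizability nor smallness. A {\em splitting}
of $\a$ is a decomposition $\{1,\ldots,r\}=B_0\sqcup B_1$, where $B_1$ is a
block and $(a_i)_{i\in B_0}$ is a realizable type for the given $m$. For $m=2$
we also allow $B_0=\emptyset$. We set
\[
   h_0:=m|B_0|-1,\qquad h_1:=|B_1|-1,\qquad n:=h-m=h_0+mh_1.
\]

\begin{prop}\label{split}
A type which has a splitting is realizable or small.
\end{prop}

Until the end of the proof of this proposition, we assume that $\a$ has a
splitting and is not realizable. If $n=1$, then $m=2$ and $\a=(a,-a)$, which
is small. So we assume $n>1$. Then $h_0,h_1<n$ for every splitting.

Set $\Pi(z):=\prod_i(z^m-z_i^m)$. Consider the points $(z_1:\ldots:z_r)$, with
$z_r=0$ if $m=1$, for which $\Pi$ is separable and the form \eqref{omega} can
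be written as
\begin{equation}\label{curve}
   \omega=\frac{\sigma\,(z^m-\beta)\,\diff z}{\Pi(z)},\qquad\sigma\neq0.
\end{equation}
By Vandermonde's determinant they form a smooth curve. Let $Y$ be the
normalization of the closure of one of its components. Then $\sigma$ is a
section of $\OO_Y(n)$, and $\beta$ is a rational section of $\OO_Y(m)$. The
zeros of $\sigma$ are called {\em boundary points}. Every $Y$ has at least
one.

At a point of $Y$ we trivialize $\OO_Y(1)$, so that $\max|z_i|=1$ for the
corresponding absolute value. A {\em cluster} is the set of roots of $\Pi$ in
one residue class. Let $\Delta$ be the smallest closed disc containing a
cluster. We write $y_\Delta$ for a centre (chosen symmetrically under
$z\mapsto-z$ if $m=2$), $\epsilon_\Delta$ for the radius, and $h_\Delta+1$ for
the number of roots in $\Delta$. A boundary point is {\em special} if $m=2$
and there is no cluster at $0$. For the next lemma, compare \cite{GM}, III.3,
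and \cite{Das}, \S4.

\begin{lem}\label{bdry}
The section $\beta$ is regular. At a boundary point the following holds.
\begin{enumerate}
\item[(i)] The clusters are given by a splitting. The form $\omega/\sigma$
reduces to $\diff\phi$, where $\phi$ is a constant multiple of
$\prod_\Delta(z-\bar y_\Delta)^{-h_\Delta}$, multiplied by $z$ if the point is
special.
\item[(ii)] We have $\epsilon_\Delta^{h_\Delta}=|\sigma|$, and on $\Delta$ the
form $\omega$ reduces to a good deformation datum $\omega_\Delta$.
\end{enumerate}
\end{lem}

\proof Let $\rho\in\{\sigma,\sigma\beta\}$ have maximal absolute value. Then
$|\rho|\leq1$. If $|\rho|=1>|\sigma|$, then $\omega$ reduces to a good
deformation datum of type $\a$, which is excluded. If $|\sigma|=1$, there is
nothing to prove.

Suppose that $|\rho|<1$. The sum of the residues of $\omega$ over a cluster
lies in $\FF_p$ and is divisible by $\rho$, so it vanishes. As $mr<p$, the
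reduction of $\omega/\rho$ is exact. Its primitive $\phi$ vanishes at $\infty$
to order $n$ if $|\beta|\leq1$, and to order $n+m$ otherwise. Its degree is at
most $\sum h_\Delta$, which is $n+m+1$ minus the number of clusters. At a
nonspecial point there are at least $m+1$ clusters. At a special point there
are at least two, and the odd function $\phi$ also vanishes at $0$. In both
cases equality must hold everywhere. This gives $|\beta|\leq1$, the number of
clusters, and the form of $\phi$. In particular, no root of $z^m-\beta$ has
the same reduction as a cluster, and $\beta$ is a unit if $m=2$.

In a coordinate $w$ on $\Delta$, the form $\omega$ is the product of a
constant of absolute value $|\sigma|\epsilon_\Delta^{-h_\Delta}$ and a form
which reduces to $\diff w/\prod(w-\bar w_i)$. At least two of the $\bar w_i$
are distinct. Such a form has a nonzero residue, for otherwise its primitive
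would have degree less than $h_\Delta$ and a zero of order $h_\Delta$. The
residues of $\omega$ lie in $\FF_p$, so the constant is a unit. Since the
reduction of $\omega$ has simple poles, (ii) follows. Hence the clusters form
a splitting. \Endproof

At a boundary point we may choose the coordinate $z$ such that the clusters of
$B_0$ and $B_1$ have barycentres $0$ and $1$. For $i\in B_\nu$ write
$z_i=\nu+t_\nu w_i$. Let $M_{\nu,e}$ be the sum, over the poles in the
cluster, of the residue times $w^e$. We normalize $t_\nu$ by
$M_{\nu,h_\nu}=1$.

\begin{lem}\label{branch}
Fix a splitting and good deformation data $\omega_0,\omega_1$ of the types
$B_0,B_1$, normalized in this way (omit $\omega_0$ if $B_0=\emptyset$). Then
some $Y$ has a boundary point with these reductions. If $B_0\neq\emptyset$,
the branches of the curve \eqref{curve} with these reductions are described by
an equation
\begin{equation}\label{germ}
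    t_0^{h_0}=\upsilon(t_0,t_1)\,t_1^{h_1},\qquad
    \upsilon\in k[[t_0,t_1]]^\times,
\end{equation}
the $w_i$ being power series in $t_0,t_1$.
\end{lem}

\proof Let $\rho_{\nu,e}$ be the sum of the residues of
$(z-\nu)^e(z^m-\beta)\diff z/\Pi$ over the cluster of $B_\nu$. It is a regular
function of $t_0,t_1,w_i,\beta$. Comparing principal parts, we see that
\eqref{curve} is equivalent to
\[
    t_\nu^e\,M_{\nu,e}=\sigma\rho_{\nu,e},\qquad 0\leq e\leq h_\nu.
\]
For $m=2$, $\nu=0$ and $e$ even, both sides vanish identically. For $e=0$ we
get the single equation $\rho_{1,0}=0$, which is linear in $\beta$. At
$t_0=t_1=0$ the coefficient of $\beta$ is the residue of $-\diff z/\Pi$ at
$1$. As in the previous proof, this residue is nonzero, and for the resulting
value of $\beta$ the $\rho_{\nu,h_\nu}$ are units.

The equations with $0<e<h_\nu$ may now be replaced by
$M_{\nu,e}=t_\nu^{h_\nu-e}\rho_{\nu,e}/\rho_{\nu,h_\nu}$. Together with the
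normalizations they have an invertible Jacobian in the $w_i$ at $t_0=t_1=0$.
Indeed, the nontrivial $M_{\nu,e}$ with $1\leq e\leq h_\nu$ have independent
differentials. Their common kernel is zero if $m=2$ and $\nu=0$. Otherwise it
consists of the translations, which are excluded by fixing the barycentre. So
$\beta$ and the $w_i$ are power series in the $t_\nu$. There remain the
equations $\sigma=t_\nu^{h_\nu}/\rho_{\nu,h_\nu}$, and the lemma follows.
\Endproof

We now construct a function of small degree from the principal part of
$1/\!\int\omega$. A similar construction is used in Ueda theory, see
\cite{Neeman}. Let
\[
    \ell:=-m\sum_{0<e<p,\ m|e+1}\frac{P_e}{e}\,z^{-e}
        =-\frac\sigma n\,z^{-n}+\ldots
\]
be the truncated integral of $\omega$ at $\infty$. Let $\Phi_+$ be the
polynomial part of the expansion of $1/\ell$ at $\infty$, and $b$ the
coefficient of $1/z$. Set $\Phi:=\Phi_+$ if $m=1$, and $\Phi:=\Phi_++b/z$ if
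$m=2$. Then $\Phi=1/\ell+O(z^{1-2m})$. Since $p>2n+2m$, a change of $\ell$ by
$O(z^{-p})$ does not affect $\Phi$. The coefficient of $z^j$ in $\Phi$ is a
rational section of $\OO_Y(-j)$, regular away from the boundary. For $m=2$, we
denote the value of $\omega/\diff z$ at $0$ by
\[
    \alpha=-\sigma\beta/\Pi(0)=-2\sum_ia_i/z_i.
\]

\begin{lem}\label{estimate}
At a boundary point, set $\epsilon:=\max\epsilon_\Delta$, and let
$\|\cdot\|_\Delta$ denote the Gauss norm of $\Delta$.
\begin{enumerate}
\item[(i)] If $\zeta^m=\beta$, then $|\Phi'(\zeta)|\leq\epsilon$.
\item[(ii)] At a nonspecial point, $|b|\leq\epsilon$ and
$\|\Phi_+\|_\Delta\leq1$. The reduction of $\Phi_+$ on $\Delta$ depends only
on $\omega_\Delta$.
\item[(iii)] At a special point, $|b-1/\alpha|\leq\epsilon$ and
$\|\Phi\|_\Delta\leq1$.
\end{enumerate}
\end{lem}

\proof Outside the discs we have
$\omega=\sum_\Delta\sum_{e\geq1}M_{\Delta,e}(z-y_\Delta)^{-e-1}\diff z$, where
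$|M_{\Delta,e}|\leq\min(|\sigma|,\epsilon_\Delta^e)$, with equality for
$e=h_\Delta$. Set
\[
   \tilde\ell:=-\sum_\Delta\sum_{0<e<p}\frac{M_{\Delta,e}}e\,(z-y_\Delta)^{-e}.
\]
Then $\tilde\ell=\ell+O(z^{-p})$ at $\infty$, and $\tilde\ell/\sigma$ reduces
to $\phi$. On the annulus $\epsilon_\Delta<|z-y_\Delta|<1$ the term
$e=h_\Delta$ dominates, and so
$|\tilde\ell|=(\epsilon_\Delta/|z-y_\Delta|)^{h_\Delta}$. By Lemma \ref{bdry}
(i), the only zeros of $\tilde\ell$ outside the discs are therefore $\infty$
and, at a special point, a simple zero at $0$. Hence
\[
   1/\tilde\ell=\Phi_++\sum_\Delta T_\Delta+b_0/z.
\]
Here $T_\Delta$ is the sum of the principal parts at the poles in $\Delta$. We
have $b_0=1/\tilde\ell'(0)$ at a special point, and $b_0=0$ otherwise.

Let $w$ be a coordinate on $\Delta$. By our formula for $|\tilde\ell|$, the
Laurent series of $1/\tilde\ell$ in $w$ on the annulus has integral
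coefficients. It reduces to the expansion at $w=\infty$ of the inverse of the
truncated integral of $\omega_\Delta$. Its part with negative exponents is
$T_\Delta$. So $|T_\Delta(z)|\leq\epsilon_\Delta/|z-y_\Delta|$ outside
$\Delta$, and $\|1/\tilde\ell-T_\Delta\|_\Delta\leq1$. This gives
$|b-b_0|\leq\epsilon$, Claim (ii), and the second part of (iii).

At a point with distance $1$ from all discs, $\tilde\ell'$ differs from
$\omega/\diff z$ by at most $\epsilon^p$. Since $2h_\Delta<p$, we have
$\epsilon^p\leq\epsilon|\sigma|^2$. At a special point $|\alpha|=|\sigma|$,
and we get $|b_0-1/\alpha|\leq\epsilon$. This proves (iii). Similarly,
$|\tilde\ell(\zeta)|=|\sigma|$ gives $|(1/\tilde\ell)'(\zeta)|\leq\epsilon$.
As $|\Phi-1/\tilde\ell|\leq\epsilon$ on the residue class of $\zeta$, Claim
(i) follows. \Endproof

\begin{lem}\label{poly}
The function $G:=\Phi^2+\diff\Phi/\omega$ is a polynomial in $z$ of degree
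less than $n$. At every boundary point we have $\|G\|_\Delta\leq1$ for all
$\Delta$.
\end{lem}

\proof For $m=1$, Lemma \ref{estimate} (i) shows that $\Phi'(\beta)$ is a
regular section of $\OO_Y(-1)$, and hence zero. For $m=2$, the expression
$V:=\zeta^2\Phi'(\zeta)$ is a section of $\OO_Y(1)$. At a boundary point we
have $\epsilon^n<|\sigma|$. So $V^n/\sigma$ is a regular function on $Y$ with
a zero, and $V=0$. In both cases $z^m-\beta$ divides $\Phi'$.

Let $m=2$. If $Y$ has no special point, the same argument gives $b=0$. We
claim that otherwise $b\alpha=1$. Extend $k(Y)$ by an $n$th root and rescale
$z$, so that $\sigma=1$. Let $\partial$ be a nonzero derivation of this field
over $k$. The function
\[
    \Omega:=-\sum_i\frac{2\,a_i\,z\,\partial z_i}{z^2-z_i^2}
\]
satisfies $\partial_z\Omega=\partial(\omega/\diff z)$ and
$\Omega=\partial\ell+O(z^{-p})=O(z^{-n-2})$. Hence $\Omega=\kappa z/\Pi$, with
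$\kappa$ independent of $z$, and $\partial\alpha=-\kappa\alpha/\beta$. The
derivation
\[
     \Theta:=\partial-\frac{\kappa z}{z^2-\beta}\,\partial_z
\]
satisfies $\Theta\ell=O(z^{-p})$, and so $\Theta\Phi=O(z^{-3})$. But
$z\,\Theta\Phi$ is a polynomial. Therefore $\Theta\Phi=0$, and the coefficient
of $1/z$ gives $\partial b=\kappa b/\beta$. It follows that $b\alpha$ is a
$p$th power in $k(Y)$.

We look at its poles. Away from the boundary we have $|b|\leq|\beta|$, because
$V=0$. If $\alpha$ has a pole there, then exactly one $z_i$ vanishes, since
the reduction of \eqref{curve} is regular at $0$. Then $|\alpha|=1/|z_i|$ and
$|\beta|=|z_i|$, so $b\alpha$ is regular. At a nonspecial boundary point,
$|\alpha|=1/|t_0|$, and by \eqref{germ} the function $t_0$ vanishes to order
at most $h_1<p$. So the $p$th power $b\alpha$ has no pole there. At a special
point it takes the value $1$, by Lemma \ref{estimate} (iii). This proves the
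claim.

For $m=2$ the only possible polar term of $G$ is $(b^2-b/\alpha)z^{-2}$, and
we have shown that it vanishes. So $G$ is a polynomial, for both values of
$m$. From $\Phi=1/\ell+O(z^{-1})$ and $\diff\ell/\omega=1+O(z^{n-p})$ we get
$\deg G<n$. Finally, $\|\Phi\|_\Delta\leq1$ in all cases: at a nonspecial
point with $m=2$ we have $b=0$ or $|b|=|t_0|$. The bound for $G$ now follows
from Lemma \ref{bdry} (ii). \Endproof

{\bf Proof of Proposition \ref{split}:} Fix a splitting and forms $\omega_\nu$
as in Lemma \ref{branch}. We claim that $G$ does not depend on $z$ for at
least one of the curves $Y$ which have a boundary point with these reductions.

Suppose that on $Y$ the polynomial $G$ has degree $j>0$ and leading
coefficient $\gamma$. At any boundary point, a linear factor $z-x$ satisfies
\[
    \prod_\Delta\|z-x\|_\Delta^{h_\Delta}\geq|\sigma|,
\]
with equality only if $x$ lies in one of the discs. The sum of the $h_\Delta$
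is $n$ at a nonspecial point and $n+1$ at a special point. So Lemma \ref{poly}
gives $|\gamma^n\sigma^j|\leq1$, with strict inequality at special points.
Hence the function $\gamma^n\sigma^j$ is regular on $Y$, and is a nonzero
constant. We conclude that $Y$ has no special point, so that $\Phi=\Phi_+$.
Moreover, at every boundary point all roots of $G$ lie in the discs, and
$\|G\|_\Delta=1$.

At our boundary point, let $j_\nu$ be the number of roots in the disc of
$B_\nu$. Then $|\gamma t_\nu^{j_\nu}|=1$. This gives $j_\nu=jh_\nu/n$, and in
particular $0<j_0<h_0$. By Lemma \ref{estimate} (ii), the reduction of $G$ on
the disc of $B_\nu$ depends only on $\omega_\nu$. It has degree $j_\nu$. Its
leading coefficient is the reduction of $(-1)^{j_1}\gamma t_0^{j_0}$ for
$\nu=0$, and of $m^{j_1}\gamma t_1^{j_1}$ for $\nu=1$. Thus $j_0$, $j_1$ and
the reduction of $t_0^{j_0}/t_1^{j_1}$ are determined by $\omega_0$ and
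$\omega_1$.

However, by Hensel's lemma, \eqref{germ} has another solution $(t_0',t_1)$ for
which $t_0'/t_0$ reduces to a primitive $h_0$th root of unity. For this
solution the last quotient has a different reduction. So on the corresponding
curve $Y$, the polynomial $G$ does not depend on $z$. This proves the claim.

On this curve we have $\omega=\diff\Phi/(G-\Phi^2)$. Since $\omega$ is not
exact, $G\neq0$. Choose $\lambda$ with $\lambda^2=4G$, and set
\begin{equation}\label{gPhi}
    g:=\frac{\Phi+\lambda/2}{\Phi-\lambda/2}.
\end{equation}
Then $\diff g/g=\lambda\omega$ and $\deg g\leq n+m-1<h$. The orders $A_i$ of
$g$ at the points $z_i$ reduce to $\lambda a_i$, so that
$\lambda\in\FF_p^\times$. As $\deg g<p$, every zero or pole of $g$ is a pole
of $\omega$. For $m=2$ we also have $g(-z)=1/g(z)$. Hence $\A$ is a lift of
$\lambda\a$ with $n_\A=\deg g<h$. \Endproof

{\bf Proof of Theorem \ref{thmB}:} We call a block $B$ {\em $\lambda$-tight}
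if the $\lambda a_i$, $i\in B$, lift to integers with sum zero and
$\sum|A_i|=2(|B|-1)$. This determines $\lambda$ up to sign. Indeed, fix a good
deformation datum $\omega$ of type $B$. The function $g=\prod(z-z_i)^{A_i}$ is
totally ramified at $\infty$, so \eqref{gPhi} defines a polynomial $\Phi$ of
degree $|B|-1$. We have $\diff(1/\Phi)=(1-\lambda^2/4\Phi^2)\,\omega$. Hence
$\Phi$ is the polynomial part of the inverse of the truncated integral of
$\omega$, and $\lambda=\pm2\Phi(z_i)$.

Suppose that $\a$ has a splitting, and that $\A$ is a lift of $\lambda\a$ with
$n_\A<h$. The sum of the $A_i$ over $B_1$ is divisible by $p$, and hence zero.
Apply the necessary condition to $B_0$ and to $B_1$. For $m=1$ we find that
both are $\lambda$-tight. For $m=2$ we find that $B_1$ is $\lambda$-tight and
that $\sum_{i\in B_0}|A_i|\leq2|B_0|$.

Now let $\a$ be any type which is not realizable. By Theorem \ref{thmC}, a
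minimal nonempty set of indices with sum zero is a block. For $m=1$ we can
therefore partition the indices into blocks $B_1,\ldots,B_s$. Choose $s$
minimal. Then $s\geq2$, and no union of two of the blocks is realizable. By
Proposition \ref{split}, all blocks are $\lambda$-tight, for the same
$\lambda$. So $\lambda\a$ has a lift with $n_\A=r-s<h$.

For $m=2$ we remove blocks, changing signs if necessary, for as long as
possible. By Theorem \ref{thmC}, the remaining set is empty or realizable.
Hence there is a decomposition into blocks $B_1,\ldots,B_s$ and a set $B_0$
which is empty or realizable. Choose $s$ minimal. Then $s\geq1$, the set
$B_0\cup B_1$ is not realizable, and $B_1\cup B_i$ is not a block for $i>1$.
Apply Proposition \ref{split} to $B_0\cup B_1$ with $m=2$, and to the sets
$B_1\cup B_i$ with $m=1$. We obtain a lift of some $\lambda\a$ with
\[
    n_\A\leq2|B_0|+2\sum_{i=1}^s(|B_i|-1)=2r-2s<h.
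\]
In both cases $\a$ is small. \Endproof

\end{document}
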